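\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\Cy}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Short proofs of symmetry and symmetry breaking for the fractional Caffarelli-Kohn-Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, in the full range of parameters, of the theorem of Ao, DelaTorre and Gonz\'alez on existence, symmetry and symmetry breaking of extremals for
\[
\Lambda\left(\int_{\R^n}\frac{|u|^p}{|x|^{\beta p}}\,dx\right)^{2/p}\le
\int_{\R^n}\int_{\R^n}\frac{(u(x)-u(y))^2}{|x-y|^{n+2\gamma}|x|^\alpha|y|^\alpha}\,dy\,dx .
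\]
The proof works directly with the kernel and uses no extension problem or spectral theory. It includes the radial monotonicity of the extremals, which the original argument does not justify.

We also recover the inversion symmetry of positive solutions without a Hopf lemma. Finally, for $\alpha\ge0$, we deduce non-degeneracy and uniqueness of positive radial solutions from the Cauchy-Schwarz inequality, with no continuation in $\gamma$.
\end{abstract}

\section{Introduction and main results}

The extremals of the Caffarelli-Kohn-Nirenberg inequality \cite{CKN} need not share its rotational symmetry. Catrina and Wang \cite{CW} discovered this, Felli and Schneider \cite{FS} computed the region where the radial solution is unstable, and Dolbeault, Esteban and Loss \cite{DEL} proved symmetry outside that region.

Ao, DelaTorre and Gonz\'alez \cite{ADG} studied the following non-local version. Let $n\ge2$, $\gamma\in(0,1)$ and
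\begin{equation}\label{parameters}
-2\gamma<\alpha<\frac{n-2\gamma}2,\qquad \alpha\le\beta\le\alpha+\gamma,\qquad p=\frac{2n}{n-2\gamma+2(\beta-\alpha)}.
\end{equation}
Complete $C_c^\infty(\R^n)$ to a space $D^\gamma_\alpha$ under the norm
\[
\|u\|_{\gamma,\alpha}^2=\int_{\R^n}\int_{\R^n}\frac{(u(x)-u(y))^2}{|x-y|^{n+2\gamma}|x|^\alpha|y|^\alpha}\,dy\,dx ,
\]
and set
\begin{equation}\label{S}
S(\alpha,\beta)=\inf_{u\in D^\gamma_\alpha\setminus\{0\}}\frac{\|u\|^2_{\gamma,\alpha}}{\big(\int_{\R^n}|x|^{-\beta p}|u|^p\,dx\big)^{2/p}}.
\end{equation}
If $u$ changes sign, then $|u|$ has a strictly smaller quotient, so we always take extremals to be non-negative.

The main result of \cite{ADG}, which gives that paper its title, has two halves: Theorems 1.2 and 1.4 there. We prove both in full.

\begin{theorem}[Existence and symmetry]\label{thm:symmetry}
The following statements hold.
\begin{itemize}
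\item[i.] $S$ is positive and continuous on the whole set \eqref{parameters}.
\item[ii.] If $\alpha>0$, then $S(\alpha,\alpha)$ is attained, and every extremal is radial and non-increasing.
\item[iii.] If $\alpha<0$, then $S(\alpha,\alpha)$ equals $S(0,0)$ and is not attained.
\item[iv.] If $\alpha<\beta<\alpha+\gamma$, then $S(\alpha,\beta)$ is attained. If also $\alpha\ge0$, every extremal is radial and non-increasing.
\end{itemize}
\end{theorem}

\begin{theorem}[Symmetry breaking]\label{thm:breaking}
No extremal is radial in either of the following regions.
\begin{itemize}
\item[i.] A neighborhood of the segment $\{(\alpha,\alpha):-2\gamma<\alpha<0\}$, open relative to the set \eqref{parameters}.
\item[ii.] The region $-2\gamma<\alpha<\alpha_0$, $\alpha<\beta\le h(\alpha)$. Here $\alpha_0\in(-2\gamma,0)$, and $h$ is the smooth function \eqref{h}. It satisfies $\alpha<h(\alpha)<\alpha+\gamma$ on $(-2\gamma,\alpha_0)$ and $h(\alpha)-\alpha\to\gamma$ as $\alpha\to-2\gamma$.
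\end{itemize}
\end{theorem}

Let us compare our proofs with the earlier ones. From \cite{CW,ADG} we keep the cylindrical variables, the classical compactness argument \cite{Lions,BL} and the derivation of Theorem \ref{thm:breaking}.i from continuity. Symmetrization is used as in \cite{GS,ADG}. The differences are these.

First, we do not need the conformal fractional Laplacian or its extension problem. Continuity of $S$, endpoints included, follows from concavity in $1/p$, and statement \emph{iii} from translating a test function.

Second, the proof of Theorem \ref{thm:breaking}.ii in \cite{ADG} uses the Gamma function symbols of that operator, a Perron-Frobenius theorem and a two-parameter perturbation. Musina and Nazarov \cite{MN1} obtained symmetry breaking for an equivalent inequality from general estimates for the product of a symmetric function and a spherical harmonic. We use the same direction of perturbation as these papers. However, once we sum over the $n$ coordinate functions, the required estimate reduces to the law of cosines.

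Third, symmetrization only shows that $|x|^{-\alpha}u$ is non-increasing. De Nitti, Glaudo and K\"onig \cite[Section 1.1]{DGK} pointed out that the monotonicity of $u$ itself is therefore not established in \cite{ADG} for $\alpha>0$. Lemma \ref{lem:monotone} supplies this step.\\

The proofs of Theorems \ref{thm:symmetry} and \ref{thm:breaking} end with Section \ref{sec:breaking}. After that we turn to the remaining theorems of \cite{ADG}. By a \emph{solution} we mean a critical point $u\in D^\gamma_\alpha$, $u\ge0$, $u\not\equiv0$, of the quotient in \eqref{S}. The next result is \cite[Theorem 1.3]{ADG}.

\begin{theorem}[Inversion symmetry]\label{thm:inversion}
Let $\alpha\le\beta<\alpha+\gamma$ and let $u$ be a solution. After a dilation, $v(t,\theta)=e^{(n-2\gamma-2\alpha)t/2}u(e^t\theta)$ is even in $t$ and strictly decreasing for $t>0$. In particular, $u(x/|x|^2)=|x|^{n-2\gamma-2\alpha}u(x)$.
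\end{theorem}

For radial solutions, a multiple of $v$ solves a non-local ODE $Lv=v^{p-1}$, with $L$ given in \eqref{L}.

\begin{theorem}[Non-degeneracy and uniqueness]\label{thm:unique}
Let $0\le\alpha\le\beta<\alpha+\gamma$. Up to translation, $Lv=v^{p-1}$ has exactly one non-negative solution $v\in H^\gamma(\R)\setminus\{0\}$, and the kernel of $L-(p-1)v^{p-2}$ in $L^2(\R)$ is spanned by $v'$. In particular, if $(\alpha,\beta)\ne(0,0)$, the extremal is unique up to dilations and constant factors.
\end{theorem}

This last statement is narrower than \cite[Theorems 1.5 and 1.6]{ADG}. Those are stated wherever extremals are radial, which includes some $\alpha<0$ (see \cite{MN2,DGK}), and we make no claim there. For $\alpha\ge0$ our argument replaces both the non-local Wronskian of \cite{ADG} and the continuation method of \cite{FL,FLS}. The case $\alpha=0$ was also proved in \cite{MN2}. The idea of combining a bound on the maximum of a solution with a Gram inequality for the Hamiltonian is due to Su, Zhang and Zhang \cite{SZZ}, who used it for $-\partial_{tt}+(-\Delta)^s+1$. What we add is that, on the cylinder, the bound follows from $p\le 2n/(n-2\gamma)$ and the monotonicity of $|x|^{-\alpha}u$.\\

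Throughout, we write
\[
a=\frac{n-2\gamma}2,\qquad b=\frac{n+2\gamma}2,\qquad \nu=a-\alpha\in(0,b),\qquad 2^*=\frac na .
\]
Thus $2\le p\le 2^*$, and $(p-1)a\le b$.

Section \ref{sec:cylinder} transfers the problem to the cylinder. Sections \ref{sec:symmetry}--\ref{sec:unique} prove the four theorems in order.

\section{The problem in cylindrical variables}\label{sec:cylinder}

\subsection{The kernel}

Let $\Cy=\R\times\Sp$, with points $z=(t,\theta)$. In double integrals we abbreviate $\tilde v=v(\tilde z)$. Define
\[
K(z,\tilde z)=\big(2\cosh(t-\tilde t)-2\theta\cdot\tilde\theta\big)^{-b},\qquad
k(t-\tilde t)=\int_{\Sp}K(z,\tilde z)\,d\tilde\theta .
\]
The expression in parentheses equals $4\sinh^2\frac{t-\tilde t}2+|\theta-\tilde\theta|^2$. Hence $K\asymp\operatorname{dist}(z,\tilde z)^{-n-2\gamma}$ for $|t-\tilde t|\le1$, and $K\asymp e^{-b|t-\tilde t|}$ otherwise. Likewise $k(s)\asymp|s|^{-1-2\gamma}$ near zero and $k(s)\asymp e^{-b|s|}$ at infinity. So the constants
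\[
\kappa=\kappa_\alpha=\int_\R k(s)(\cosh\nu s-1)\,ds,\qquad
N=\int_\Cy K(z,\tilde z)(1-\theta\cdot\tilde\theta)\,d\tilde z
\]
are positive and finite, and $N$ depends only on $n$ and $\gamma$. The function $\alpha\mapsto\kappa_\alpha$ is smooth and strictly decreasing. It tends to $+\infty$ as $\alpha\to-2\gamma$, because then $\nu\to b$.

\begin{lemma}\label{lem:kernel}
For $s\ne0$ we have $k(s)=\sum_{j\ge0}c_je^{-(b+2j)|s|}$, with all $c_j>0$.
\end{lemma}

\begin{proof}
Put $r=e^{-|s|}$. Then $k(s)=r^b\int_{\Sp}|e_1-r\theta|^{-2b}\,d\theta$, and the integrand $(1-2r\theta_1+r^2)^{-b}$ is holomorphic in $|r|<1$. By Pizzetti's formula for spherical means, the Taylor series of the integral is even, and its coefficient of $r^{2j}$ is a positive multiple of $\Delta^j|x|^{-2b}$ at $x=e_1$. This is positive, since $\Delta|x|^{-m}=m(m+2-n)|x|^{-m-2}$ and $2b>n$.
\end{proof}

\subsection{Function spaces}

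Set
\[
\E(v)=\frac12\int_\Cy\int_\Cy K(v-\tilde v)^2,\qquad Q(v)=\E(v)+\kappa\|v\|_2^2,
\]
and use the same letters for the bilinear forms. By the bounds on $K$, $Q^{1/2}$ is an equivalent norm on the Sobolev space $\HH=H^\gamma(\Cy)$. The subspace $\HH_r$ of functions of $t$ alone is $H^\gamma(\R)$.

We use three standard facts.
\begin{itemize}
\item[(F1)] (See \cite{DPV}.) Let $2\le p<\infty$. On a compact $d$-dimensional manifold with boundary, $H^\gamma$ embeds in $L^p$ if $\frac12-\frac1p\le\frac\gamma d$, and compactly if this inequality is strict. Test functions are dense in $\HH$ and in $D_0^\gamma=\{w\in L^{2^*}(\R^n):\|w\|_{\gamma,0}<\infty\}$.
\item[(F2)] (\cite{BL}.) If $v_i$ is bounded in $L^p$ and $v_i\to v$ a.e., then $\|v_i\|_p^p-\|v_i-v\|_p^p\to\|v\|_p^p$.
\item[(F3)] (\cite{AL} and \cite[Theorem 3.4]{LL}.) Let $w^*$ be the symmetric decreasing rearrangement of $0\le w\in D_0^\gamma$. Then $\|w^*\|_{\gamma,0}\le\|w\|_{\gamma,0}$. For $\sigma,r>0$ we have $\int|x|^{-\sigma}w^r\le\int|x|^{-\sigma}(w^*)^r$, and if these integrals are finite and equal, then $w=w^*$.
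\end{itemize}

The next lemma is the ground state representation of \cite{FLiS}, in the form used in \cite{ADG}.

\begin{lemma}\label{lem:cylinder}
The substitution $v(t,\theta)=e^{\nu t}u(e^t\theta)$ maps $D^\gamma_\alpha$ onto $\HH$, and
\[
\|u\|_{\gamma,\alpha}^2=2Q(v),\qquad \int_{\R^n}|x|^{-\beta p}|u|^p\,dx=\|v\|_p^p .
\]
\end{lemma}

\begin{proof}
The second identity holds because $(\nu+\beta)p=n$. In the new variables, the integrand of $\|u\|^2_{\gamma,\alpha}$ is $K$ times
\[
e^{\nu(t+\tilde t)}\big(e^{-\nu t}v-e^{-\nu\tilde t}\tilde v\big)^2
=(v-\tilde v)^2+\big(e^{\nu(\tilde t-t)}-1\big)v^2+\big(e^{\nu(t-\tilde t)}-1\big)\tilde v^2 .
\]
For $v\in L^2$, integrate over $|t-\tilde t|>\epsilon$, use that $k$ is even, and let $\epsilon\to0$. This gives the first identity. The image of $C_c^\infty(\R^n)$ contains $C_c^\infty(\Cy)$, and it lies in $H^1(\Cy)\subset\HH$ because $\nu>0$. Its completion is therefore $\HH$.
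\end{proof}

Thus $S=\inf_{\HH}2Q(v)/\|v\|_p^2$. We denote the infimum over $\HH_r$ by $R=R(\alpha,\beta)$. Applying the lemma with $\alpha=0$ to $w=|x|^{-a}v=|x|^{-\alpha}u$, we see that $w$ ranges over $D^\gamma_0$ and
\begin{equation}\label{hardy}
Q(v)=\frac12\|w\|_{\gamma,0}^2+(\kappa_\alpha-\kappa_0)\int_{\R^n}\frac{w^2}{|x|^{2\gamma}},\qquad
\|v\|_p^p=\int_{\R^n}\frac{|w|^p}{|x|^{(\beta-\alpha)p}} .
\end{equation}

When $p>2$, we multiply solutions by a constant so that
\begin{equation}\label{EL}
Q(v,\varphi)=\int_\Cy v^{p-1}\varphi\qquad\text{for all }\varphi\in\HH .
\end{equation}
For $v\in\HH_r$ this says that $Lv=v^{p-1}$ in distributions, where
\begin{equation}\label{L}
L\varphi(t)=\kappa\varphi(t)+\int_0^\infty k(s)\big(2\varphi(t)-\varphi(t+s)-\varphi(t-s)\big)\,ds .
\end{equation}
Note that $L1=\kappa$ and $Le^{\nu t}=0$.

\section{Proof of Theorem \ref{thm:symmetry}}\label{sec:symmetry}

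We treat $S$ and $R$ together.

\begin{proposition}\label{prop:existence}
$S$ and $R$ are positive and continuous on \eqref{parameters}. Moreover, $S$ is attained if $2<p<2^*$, and $R$ is attained if $2<p\le2^*$.
\end{proposition}

\begin{proof}
Apply (F1) on each slab $\Cy_j=[j,j+1]\times\Sp$ and sum over $j\in\mathbb Z$:
\begin{equation}\label{slabs}
\|v\|_p^p\le \sup_j\|v\|_{L^p(\Cy_j)}^{p-2}\sum_j\|v\|^2_{L^p(\Cy_j)}\le C\sup_j\|v\|_{L^p(\Cy_j)}^{p-2}\,Q(v).
\end{equation}
In particular $R\ge S>0$.

Regard $\log S$ as a function of $\log\kappa$ and of $1/p\in[1/2^*,1/2]$. It is $1$-Lipschitz in $\log\kappa$, since $\log Q(v)$ is. By H\"older's inequality, it is an infimum of continuous concave functions of $1/p$, so it is concave and upper semicontinuous in $1/p$. A finite concave function on a closed interval is also lower semicontinuous. Hence $S$ is continuous, and the same argument applies to $R$.

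Let $2<p<2^*$, and take $v_i$ with $\|v_i\|_p=1$ and $2Q(v_i)\to S$. By \eqref{slabs}, after translating in $t$ we have $\|v_i\|_{L^p(\Cy_0)}\ge c>0$. By (F1), a subsequence converges weakly in $\HH$, a.e., and in $L^p(\Cy_0)$ to some $v$, so $m=\|v\|_p^p\in(0,1]$. By (F2),
\[
S=2Q(v)+\lim 2Q(v_i-v)\ge S\big(m^{2/p}+(1-m)^{2/p}\big).
\]
This forces $m=1$, and $v$ is a minimizer. In $\HH_r$ we use (F1) with $d=1$, which gives compactness for $p=2^*$ as well.
\end{proof}

The monotonicity of $u$ will come from the following maximum principle.

\begin{lemma}\label{lem:monotone}
Let $v\in\HH_r$ solve $Lv=f\in L^1_{\rm loc}(\R)$. If $e^{-bt}f$ is non-increasing, then so is $e^{-\nu t}v$.
\end{lemma}

\begin{proof}
Convolution with a non-negative mollifier preserves the hypotheses. We may thus assume that $v$ is smooth and tends to zero at infinity with all its derivatives, and that $bf-f'\ge0$. We must show that $v'\le\nu v$.

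Otherwise $v'/\nu-v$ has a maximum $m>0$, say at $t=0$. Put
\[
y(t)=v(t)+m-(v(0)+m)e^{\nu t},\qquad\text{so that}\quad Ly=f+\kappa m .
\]
Then $y(0)=0$ and $y'-\nu y\le0$, with equality at $0$. Hence $y=O(|t|^3)$ near $0$, and $ty(t)\le0$ for all $t$. Lemma \ref{lem:kernel} gives $t\,(bk+k')(t)\le0$ as well. Therefore
\[
0<(bf-f')(0)+b\kappa m=L(by-y')(0)=-\int_\R k\,(by-y')=-\int_\R(bk+k')\,y\le0,
\]
which is absurd. The integration by parts has no boundary terms, because $ky\to0$ at $0$ and at $\pm\infty$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:symmetry}.} Statement \emph{i} and the existence part of \emph{iv} are contained in Proposition \ref{prop:existence}.

Let $\alpha=\beta<0$. Then $\kappa_\alpha>\kappa_0$, so by \eqref{hardy} every quotient is strictly larger than $S(0,0)$. On the other hand, translating $w\in C_c^\infty(\R^n)$ to infinity sends $\int|x|^{-2\gamma}w^2$ to zero and leaves the other terms in \eqref{hardy} unchanged. So $S(\alpha,\alpha)\le S(0,0)$, which proves \emph{iii}.

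Now let $\alpha\ge0$, $p>2$ and $(\alpha,\beta)\ne(0,0)$. Then $\kappa_\alpha\le\kappa_0$ and $\beta\ge\alpha$, and at least one of these inequalities is strict. By \eqref{hardy} and (F3), replacing $w\ge0$ by $w^*$ strictly lowers the quotient unless $w=w^*$. Hence $S=R$, which is attained, and every extremal is radial with $w=e^{-at}v$ non-increasing. Since $(p-1)a\le b$, the function
\[
e^{-bt}Lv=e^{-(b-(p-1)a)t}\,w^{p-1}
\]
is non-increasing. By Lemma \ref{lem:monotone}, so is $u=e^{-\nu t}v$. This proves \emph{ii} and the rest of \emph{iv}.\qed

\section{Symmetry breaking}\label{sec:breaking}

\noindent{\bf Proof of Theorem \ref{thm:breaking}.i.} For $\alpha<0$, the constant $R(\alpha,\alpha)$ is attained and $S(\alpha,\alpha)$ is not. So the segment lies in the set $\{R>S\}$, which is relatively open by Proposition \ref{prop:existence}.\qed\\

\noindent{\bf Proof of Theorem \ref{thm:breaking}.ii.} Suppose that $v=v(t)$ attains $S$, and compare it with $(1+\epsilon\theta_i)v$. Since $\theta_i$ is odd and $\theta_i^2$ has mean $1/n$,
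\[
Q\big((1+\epsilon\theta_i)v\big)=Q(v)+\epsilon^2Q(\theta_iv),\qquad
\|(1+\epsilon\theta_i)v\|_p^2=\Big(1+\frac{p-1}n\epsilon^2+o(\epsilon^2)\Big)\|v\|_p^2 .
\]
Minimality gives $Q(\theta_iv)\ge\frac{p-1}nQ(v)$. Sum over $i$ and use
\[
|v\theta-\tilde v\tilde\theta|^2=(v-\tilde v)^2+2v\tilde v\,(1-\theta\cdot\tilde\theta),\qquad 2v\tilde v\le v^2+\tilde v^2 .
\]
We find
\[
(p-1)Q(v)\le\sum_{i=1}^nQ(\theta_iv)=Q(v)+\int_\Cy\int_\Cy K\,(1-\theta\cdot\tilde\theta)\,v\tilde v\le Q(v)+N\|v\|_2^2 .
\]
As $Q(v)>\kappa_\alpha\|v\|_2^2$, a radial extremal can exist only if $(p-2)\kappa_\alpha<N$. Since $\beta-\alpha=\gamma-\frac{n(p-2)}{2p}$, this condition reads $\beta>h(\alpha)$, where
\begin{equation}\label{h}
h(\alpha)=\alpha+\gamma-\frac{nN}{4\kappa_\alpha+2N}.
\end{equation}
The stated properties of $h$ hold for $\alpha_0$ close to $-2\gamma$, because $\kappa_\alpha$ is smooth and tends to $+\infty$ as $\alpha\to-2\gamma$.\qed

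\section{Proof of Theorem \ref{thm:inversion}}\label{sec:inversion}

We move planes in integral form, in the spirit of \cite{CLO,JW,DMPS}. The test function inequality \eqref{odd} is a version of the one in \cite{JW}. Keeping its last term lets us do without any regularity of the solution.

The argument applies in two settings at once. In each we have a space $X=\R\times Y$, a kernel $K$ that is strictly decreasing in $|t-\tilde t|$, a form $Q(\varphi)=\E(\varphi)+\int P\varphi^2$ with $\E(\varphi)=\frac12\iint K(\varphi-\tilde\varphi)^2$, a weight $W$ and an interval $I$:
\begin{itemize}
\item[(A)] $X=\Cy$, $P=\kappa$, $W=1$ and $I=\R$.
\item[(B)] $\alpha\ge0$, $X=\R^n$ with $t=x_1$, $K=|x-\tilde x|^{-2b}$, $P=(\kappa_\alpha-\kappa_0)|x|^{-2\gamma}$, $W=|x|^{-(\beta-\alpha)p}$ and $I=(0,\infty)$.
\end{itemize}
The energy spaces are $\HH$ and $D_0^\gamma$. By \eqref{hardy}, in both cases $2Q(\varphi)\ge S(\int W|\varphi|^p)^{2/p}$.

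Let $z^\lambda$ be the reflection of $z$ in $\{t=\lambda\}$, and put $v^\lambda(z)=v(z^\lambda)$ and $\Sigma_\lambda=\{t>\lambda\}$. For $\lambda\in I$ we have $P^\lambda\le P$ and $W^\lambda\ge W$ in $\Sigma_\lambda$.

\begin{lemma}\label{lem:odd}
Let $d=-d^\lambda$ be in the energy space. Then so is $\varphi=d^+\mathbf 1_{\Sigma_\lambda}$, and
\begin{equation}\label{odd}
Q(d,\varphi)\ge Q(\varphi)+\int_{\Sigma_\lambda}G_\lambda[d]\,\varphi,\qquad
G_\lambda[d](z):=\int_{\Sigma_\lambda}\big(K(z,\tilde z)-K(z,\tilde z^\lambda)\big)d^-(\tilde z)\,d\tilde z .
\end{equation}
\end{lemma}

\begin{proof}
On $\Sigma_\lambda\times\Sigma_\lambda$ we have $K^*:=K(z,\tilde z^\lambda)<K$, and
\[
\E(d)=\iint_{\Sigma_\lambda\times\Sigma_\lambda}\big[K(d-\tilde d)^2+K^*(d+\tilde d)^2\big].
\]
So $K(d-\tilde d)^2$ and $K^*d^2$ are integrable there. It follows that $\varphi$ and $\psi=d^-\mathbf 1_{\Sigma_\lambda}$ have finite energy. Now $d-\varphi=\psi^\lambda-\psi-\varphi^\lambda$ vanishes wherever $\varphi\ne0$, whence
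\[
Q(d-\varphi,\varphi)=\iint_{\Sigma_\lambda\times\Sigma_\lambda}\varphi\,\big[(K-K^*)\tilde\psi+K^*\tilde\varphi\big].\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:planes}
In either setting, let $p>2$ and let $v\ge0$, $v\not\equiv0$, satisfy $Q(v,\varphi)=\int Wv^{p-1}\varphi$ for all $\varphi$. Then there is a finite $\lambda_0\ge\inf I$ such that $v\le v^\lambda$ in $\Sigma_\lambda$ for every $\lambda>\lambda_0$. If $\lambda_0\in I$, then $v=v^{\lambda_0}$.
\end{proposition}

\begin{proof}
For $\lambda\in I$ put $d_\lambda=v-v^\lambda$ and $\varphi_\lambda=d_\lambda^+\mathbf 1_{\Sigma_\lambda}$. The equations for $v$ and $v^\lambda$ give
\[
Q(d_\lambda,\varphi_\lambda)\le\int W\big(v^{p-1}-(v^\lambda)^{p-1}\big)\varphi_\lambda\le(p-1)\int Wv^{p-2}\varphi_\lambda^2 .
\]
Let $A_\lambda\subset\Sigma_\lambda$ be the set where $(p-1)Wv^{p-2}\varphi_\lambda>G_\lambda[d_\lambda]$. By \eqref{odd} and H\"older's inequality,
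\[
Q(\varphi_\lambda)\le(p-1)\int_{A_\lambda}Wv^{p-2}\varphi_\lambda^2\le\frac{2(p-1)}S\Big(\int_{A_\lambda}Wv^p\Big)^{1-2/p}Q(\varphi_\lambda).
\]
So there is $\delta>0$, independent of $\lambda$, such that
\begin{equation}\label{dichotomy}
\varphi_\lambda=0\qquad\text{or}\qquad\int_{A_\lambda}Wv^p\ge\delta .
\end{equation}
In particular $\varphi_\lambda=0$ for large $\lambda$. Let $\lambda_0$ be the infimum of those $\lambda\in I$ such that $\varphi_\mu=0$ for all $\mu\ge\lambda$. Then $v$ is non-increasing in $t>\lambda_0$. Since $0\ne v\in L^{2^*}$, the number $\lambda_0$ is finite.

Suppose that $\lambda_0\in I$ and $d_{\lambda_0}\ne0$. The map $\lambda\mapsto d_\lambda$ is continuous into $L^{2^*}$, so $\varphi_{\lambda_0}=0$. Thus $G_{\lambda_0}[d_{\lambda_0}]>0$ throughout $\Sigma_{\lambda_0}$. Choose $\lambda_i\to\lambda_0$ with $\varphi_{\lambda_i}\ne0$ and $d_{\lambda_i}\to d_{\lambda_0}$ a.e. Then $\varphi_{\lambda_i}\to0$ a.e., while $\liminf G_{\lambda_i}[d_{\lambda_i}]>0$ in $\Sigma_{\lambda_0}$ by Fatou's lemma. Hence $\mathbf 1_{A_{\lambda_i}}\to0$ a.e., and dominated convergence contradicts \eqref{dichotomy}.
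\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:inversion}.} Apply the proposition in setting (A) and translate so that $\lambda_0=0$. Then $v$ is even, and non-increasing for $t>0$.

To see that the decrease is strict, let $\lambda>0$ and $d=v-v^\lambda$. Then $d\le0$ in $\Sigma_\lambda$, and $d\ne0$ because $v$ is not periodic. Let $\chi$ be the odd extension of a non-negative function in $C_c^\infty(\Sigma_\lambda)$, and let $\varphi=(d+\epsilon\chi)^+\mathbf 1_{\Sigma_\lambda}$. By \eqref{EL}, $Q(d,\varphi)\le0$. So \eqref{odd} yields
\[
\epsilon\int_{\Sigma_\lambda\cap\{d=0\}}G_\lambda[d+\epsilon\chi]\,\chi\le\epsilon Q(\chi,\varphi)-Q(\varphi)\le\frac{\epsilon^2}4Q(\chi).
\]
Divide by $\epsilon$ and let $\epsilon\downarrow0$. Since $G_\lambda[d]>0$ and $\chi$ is arbitrary, $d<0$ a.e. in $\Sigma_\lambda$.\qed

\section{Non-degeneracy and uniqueness}\label{sec:unique}

In this section $0\le\alpha\le\beta<\alpha+\gamma$. Let $v\in\HH_r$ be any solution of \eqref{EL}; one exists by Proposition \ref{prop:existence}. By Theorem \ref{thm:inversion} we may assume that $v$ is even and strictly decreasing for $t>0$.

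Apply Proposition \ref{prop:planes} in setting (B) to $w=|x|^{-a}v$. This function is even in $x_1$ and is not periodic, so $\lambda_0=0$ and $w$ is radially non-increasing. Thus $e^{-at}v$ is non-increasing and, by evenness, $e^{at}v$ is non-decreasing. So $v$ is positive and Lipschitz, and
\begin{equation}\label{harnack}
|v'|\le av,\qquad Me^{-a|t|}\le v(t)\le M:=v(0).
\end{equation}

The operator $L$ is a Fourier multiplier with symbol
\[
\kappa+\int_\R k(s)(1-\cos\xi s)\,ds\asymp(1+|\xi|)^{2\gamma}.
\]
By \eqref{harnack}, $v^{p-1}\in H^1$. Hence $v\in H^{1+2\gamma}$, and $v'$ lies in the kernel of $L-(p-1)v^{p-2}$. Also, $v^{p-2}$ is bounded and Lipschitz, so it multiplies $H^s$ into itself for $0\le s\le1$. By iteration, every $L^2$ element of that kernel lies in $H^{1+2\gamma}$.

We write the equation as
\[
L_0v=f(v),\qquad L_0=L-\kappa,\qquad f=F',\qquad F(x)=\frac{x^p}p-\frac{\kappa x^2}2 .
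\]

\subsection{A Hamiltonian identity and a bound for the maximum}

Put $\rho_j=b+2j$, $m_j=2c_j/\rho_j$ and $T_j\phi=\frac{\rho_j}2e^{-\rho_j|\cdot|}*\phi$. For $\phi\in H^{1+2\gamma}$, Lemma \ref{lem:kernel} gives
\begin{equation}\label{series}
L_0\phi=\sum_jm_j(\phi-T_j\phi).
\end{equation}
The series converges in $H^1$, since the symbols of its terms are non-negative. Define the positive semidefinite form
\[
B(\phi,\psi)=\sum_jm_j\,\ell_j(\phi)\ell_j(\psi),\qquad \ell_j(\phi)=(\phi-T_j\phi)(0).
\]
The following is a form of the Hamiltonian identity used in \cite{FLS,SZZ}.

\begin{lemma}\label{lem:hamiltonian}
For even $\phi,\psi\in H^{1+2\gamma}$ we have $B(\phi,\psi)=-\int_0^\infty(\phi'L_0\psi+\psi'L_0\phi)$.
\end{lemma}

\begin{proof}
Let $y=T_j\phi$. Then $\phi-y=-y''/\rho_j^2$ and $y'(0)=0$, so
\[
-2\int_0^\infty\phi'(\phi-y)=-\int_0^\infty\big[(\phi-y)^2-\rho_j^{-2}(y')^2\big]'=\ell_j(\phi)^2 .
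\]
Multiply by $m_j$, sum and polarize.
\end{proof}

In particular, $B(v,v)=2F(M)$.

\begin{lemma}\label{lem:peak}
The maximum $M$ lies in the interval $J=\{x>0:\ \frac p2\kappa<x^{p-2}\le(p-1)\kappa\}$. On $J$ we have $F>0$ and $2Ff'\le f^2$; that is, $g=\sqrt{2F}$ is concave.
\end{lemma}

\begin{proof}
By \eqref{harnack},
\[
0<\ell_j(v)\le\frac{aM}{a+\rho_j}\le\frac{aM}{a+b}=\frac M{2^*}\le\frac Mp .
\]
Therefore
\[
0<2F(M)=\sum_jm_j\ell_j(v)^2\le\frac Mp\sum_jm_j\ell_j(v)=\frac Mp\,f(M),
\]
which says exactly that $M\in J$. The second assertion follows from
\[
g^3g''=2Ff'-f^2=\frac{p-2}p\,x^p\big(x^{p-2}-(p-1)\kappa\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

\noindent{\bf Step 1. Uniqueness.} Let $v_1,v_2$ be even solutions with maxima $M_1,M_2\in J$. Lemma \ref{lem:hamiltonian} and an integration by parts give
\begin{align*}
B(v_1,v_2)={}&2F(M_1)+f(M_1)(M_2-M_1)\\
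&+\int_0^\infty|v_1'|\,\big[f(v_2)-f(v_1)-f'(v_1)(v_2-v_1)\big].
\end{align*}
On the other hand, the Cauchy-Schwarz inequality and the concavity of $g$ give
\[
B(v_1,v_2)\le g(M_1)g(M_2)\le2F(M_1)+f(M_1)(M_2-M_1).
\]
So the integral is at most zero. Since $f$ is strictly convex and $v_1$ is strictly decreasing, $v_1=v_2$. The assertion about extremals now follows from Theorem \ref{thm:symmetry}.\\

\noindent{\bf Step 2. The even part of the kernel.} Since $v$ is even, the kernel splits into even and odd functions. Let $\phi$ be even with $L_0\phi=f'(v)\phi$. By Lemma \ref{lem:hamiltonian},
\[
B(v,\phi)=f(M)\phi(0),\qquad B(\phi,\phi)=f'(M)\phi(0)^2-\int_0^\infty f''(v)|v'|\phi^2 .
\]
The inequality $B(v,\phi)^2\le B(v,v)B(\phi,\phi)$ and Lemma \ref{lem:peak} then give
\[
2F(M)\int_0^\infty f''(v)|v'|\phi^2\le(2Ff'-f^2)(M)\,\phi(0)^2\le0 .
\]
Hence $\phi=0$.\\

\noindent{\bf Step 3. The odd part of the kernel.} Let $\phi$ be odd with $L_0\phi=f'(v)\phi$, and put $\eta=-v'$. On odd functions, $T_j$ acts on $(0,\infty)$ through the symmetric kernel
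\[
r_j(t,s)=\frac{\rho_j}2\big(e^{-\rho_j|t-s|}-e^{-\rho_j(t+s)}\big)>0 .
\]
Since $\phi$ and $\eta$ solve the same equation, \eqref{series} gives
\begin{align*}
0&=\int_0^\infty\big(\eta\sgn(\phi)L_0\phi-|\phi|L_0\eta\big)\\
&=\sum_jm_j\int_0^\infty\!\!\int_0^\infty r_j(t,s)\,\eta(t)\big(|\phi(s)|-\sgn(\phi(t))\phi(s)\big)\,ds\,dt .
\end{align*}
The integrands are non-negative and $\eta\not\equiv0$, so $\phi$ does not change sign on $(0,\infty)$. Apply this to $\phi-c\eta$, with $c$ chosen so that $\int_0^\infty(\phi-c\eta)e^{-t}\,dt=0$. We obtain $\phi=c\eta$, and the proof is complete.\qed

\end{document}
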